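\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cS}{\mathscr{S}}
\newcommand\Auta{\operatorname{Aut}_{\mathrm{alg}}}
\newcommand\Autaone{\operatorname{Aut}_{\mathrm{alg},1}}
\newcommand\Autasp{\operatorname{Aut}_{\mathrm{alg,sp}}}
\newcommand\Id{\mathrm{id}}
\newcommand\dist{\operatorname{dist}}
\newcommand\tr{\operatorname{tr}}

\numberwithin{equation}{section}

\begin{document}
\title[Interpolation by algebraic automorphisms]{Interpolation on subvarieties \\ for groups of algebraic automorphisms \\ of complex affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

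\begin{abstract}
We prove that maps of bounded degree from Stein spaces into the group of polynomial automorphisms of $\C^2$ satisfy the Oka principle with approximation and with interpolation on submanifolds of any dimension. On a Stein manifold, one can interpolate on any subvariety near which the map is holomorphic, and the degree stays bounded however good the approximation. The same holds for $\C^n$ after adding variables. Interpolation on arbitrary subvarieties fails for every $n>1$. When variables may be added, the only obstruction to extension is a class in algebraic $K$-theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

\noindent
By Jung's theorem, a polynomial automorphism of $\C^2$ is a composition of affine maps and shears. When the automorphism varies in a holomorphic family, the factors may acquire poles, and in higher dimensions no such structure theorem is available. This makes it hard to extend a family of polynomial automorphisms from a subvariety of a Stein space to the whole space.

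We study this problem for the groups
\begin{equation}\label{eq:groups}
\Auta\C^n,\qquad \Autaone\C^n,\qquad \Autasp\C^n,\qquad n>1,
\end{equation}
of all polynomial automorphisms, those with Jacobian $1$, and, for even $n$, those preserving the standard symplectic form $\omega$. They carry the compact-open topology. A map $f$ from a complex space $X$ into one of them is {\em holomorphic} if $(x,z)\mapsto f(x)(z)$ is, and its {\em degree} is the supremum of the degrees of its values. By Baire's theorem, a holomorphic map from an irreducible space has bounded degree, so a degree bound is a natural hypothesis in any extension theorem.

Forstneri\v c and L\'arusson \cite[Theorem 1.1]{FL} established the parametric Oka property with approximation for these groups and for their holomorphic counterparts. For the groups (\ref{eq:groups}) they obtained interpolation on finite sets, and for $\Auta\C^2$ also on discrete sets, for maps of bounded degree. They left interpolation on arbitrary subvarieties as an open problem. We show that for the groups (\ref{eq:groups}) the answer is negative, even in bounded degree, but that for $n=2$ singularities are the only cause of failure.

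The Oka principle that we have in mind is as follows. Let $X_0$ be a closed subvariety of a Stein space $X$, let $U$ be an open neighbourhood of a compact $\cO(X)$-convex set $K\subset X$, and let $P_0\subset P\subset\R^m$ be compact. Let $\cG$ be one of the groups (\ref{eq:groups}). Call a continuous map $f:P\times X\to\cG$ of bounded degree {\em admissible} if
\begin{itemize}
\item $f(p,\cdot)$ is holomorphic on $U$ for $p\in P$, and on $X$ for $p\in P_0$, and
\item $f(p,\cdot)|X_0$ is holomorphic and independent of $p$.
\end{itemize}
We say that {\em the Oka principle holds for $f$} if, for every compact $B\subset\C^n$ and $\epsilon>0$, there is a homotopy $f_t:P\times X\to\cG$, $t\in[0,1]$, of bounded degree, such that
\begin{itemize}
\item $f_0=f$, and $f_t=f$ on $(P_0\times X)\cup(P\times X_0)$,
\item the maps $f_t(p,\cdot)$ are holomorphic on a fixed neighbourhood of $K$, and $|f_t-f|<\epsilon$ on $P\times K\times B$, and
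\item $f_1(p,\cdot)$ is holomorphic on $X$ for all $p\in P$.
\end{itemize}

Here is our main theorem. Manifolds are allowed to be disconnected, with components of bounded dimension.

\begin{theorem}\label{th:OP}
Let $\cG$ be $\Auta\C^2$ or $\Autaone\C^2=\Autasp\C^2$. The Oka principle holds for an admissible map $f:P\times X\to\cG$ in each of the following cases.
\begin{enumerate}
\item[\rm(a)] $X_0$ is a manifold.
\item[\rm(b)] $X$ is a manifold, and $X_0$ is an arbitrary closed subvariety contained in $U$.
\end{enumerate}
In case {\rm(b)}, the degree of the homotopy can be bounded in terms of $\deg f$, $\dim X$, and $m$ alone.
\end{theorem}

The discrete sets of \cite{FL} are the case $\dim X_0=0$ of (a). The last assertion strengthens \cite{FL} even for $X_0=\varnothing$: the approximation there comes from Anders\'en-Lempert theory \cite{A,AL}, which gives no bound on the degree as $\epsilon\to0$.

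The proof rests on a factorisation theorem. As in \cite{FL}, the {\em Schwarz subgroup} $\cS$ of $\cG$ consists of the elements of the form $z+O(|z|^2)$.

\begin{theorem}\label{th:factor}
Let $n=2$. A holomorphic map $f$ of degree at most $d$ from a Stein manifold $X$ to $\cS$ is a composition of holomorphic maps
\[ X\overset{u}\longrightarrow\C^N\overset{\Phi}\longrightarrow\cS, \]
where the degree of $\Phi$ is bounded in terms of $d$ and $\dim X$.
\end{theorem}

In higher dimensions we need extra variables. Write $f\times\Id_l$ for the map whose values act on $\C^n\times\C^l$ by $f$ on the first factor and trivially on the second.

\begin{theorem}\label{th:stable}
Theorems \ref{th:OP} and \ref{th:factor} hold for all the groups (\ref{eq:groups}), with bounds depending also on $n$, if in their conclusions $f$ is replaced by $f\times\Id_l$ and the group by its analogue on $\C^{n+l}$. For $\Auta\C^n$ and $\Autaone\C^n$ one can take $l=n$. For $\Autasp\C^n$ one can take an even $l$ depending only on $n$ and $\deg f$.
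\end{theorem}

Some assumption such as (a) or (b) is needed, with or without extra variables.

\begin{theorem}\label{th:cusp}
There is a polynomial map $f$ from the curve $\{(t^2,t^3):t\in\C\}\subset\C^2$ to $\Autaone\C^2$, with a continuous extension of bounded degree to $\C^2$, such that for no $n\geq2$ does the germ of $f\times\Id_{n-2}$ at the origin extend to a holomorphic germ $(\C^2,0)\to\Auta\C^n$. Hence none of the groups (\ref{eq:groups}) has the basic Oka property with interpolation, even for maps of bounded degree.
\end{theorem}

The obstruction is carried by the Jacobian matrix $Df$. If we may add variables, there is no other.

\begin{theorem}\label{th:K}
Let $X_0$ be a closed subvariety of a Stein space $X$, and let $f:X_0\to\Auta\C^n$ be holomorphic of bounded degree. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] For some $l$, $f\times\Id_l$ extends to a holomorphic map $X\to\Auta\C^{n+l}$ of bounded degree.
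\item[\rm(ii)] The class of $Df$ in $K_1(\cO(X_0)[z_1,\ldots,z_n])$ lies in the image of $K_1(\cO(X)[z_1,\ldots,z_n])$.
\end{enumerate}
\end{theorem}

Two questions are not settled here. We do not know whether $l=0$ suffices in Theorem \ref{th:stable} when $n>2$, even for discrete $X_0$. Nor do we treat values on $X_0$ that vary continuously with the parameter $p$.

Apart from \cite{FL}, the closest earlier work is that of Kuroda, Kutzschebauch, and Pe\l ka \cite{KKP}. They prove the basic Oka property with approximation and jet interpolation for maps of bounded degree from open Riemann surfaces into centralisers of reductive subgroups of $\Auta\C^2$. Their interpolation sets are again discrete. They also use, in one variable, the fact that a cancellation of poles survives perturbations of high order.

Our method is an analytic version of ideas from the Bass-Quillen problem. We move poles by projecting to $\C^{\dim X}$, as Lindel \cite{Lindel} and Vorst \cite{Vorst} did in algebra. We then remove them by Quillen's patching argument \cite{Quillen76}, which Bass, Connell, and Wright adapted to automorphisms \cite{BCW77}. The doubling of variables in Theorems \ref{th:stable} and \ref{th:K} is related to Asanuma's work on affine fibrations \cite{Asanuma} and to a construction of Berson, van den Essen, and Wright \cite{BEW}, who proved that plane automorphisms over regular rings are stably tame. The connection between $K_1$ of a cusp and differential forms goes back to Krusemeyer \cite{Krusemeyer}.

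\section{Preliminaries}
\label{sec:prelim}

\noindent
This section contains some facts about the Schwarz subgroup and a lemma on proper maps. Complex spaces are reduced and second countable.

Every $F\in\cG$ is uniquely a composition $\alpha\circ H$, where $\alpha(z)=F(0)+D_0F\,z$ is an affine element of $\cG$ and $H\in\cS$. The first two groups in (\ref{eq:groups}) have the same Schwarz subgroup. Let $\cP_d$ be the set of polynomial maps $\C^n\to\C^n$ of the form $z+O(|z|^2)$ and of degree at most $d$. We view it as a vector space, with the coefficients of the nonlinear terms as coordinates, so its origin is the identity map. Put $\cS_d=\cS\cap\cP_d$.

The inverse of an automorphism of degree $d$ has degree at most $d^{n-1}$ \cite[Corollary 1.4]{BCW82}, and each coefficient of the formal inverse of $F\in\cP_d$ is a polynomial in $F$. Hence $\cS_d$ is a closed algebraic subset of $\cP_d$, and inversion is a polynomial map on it. So is the {\em dilation}
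\[ (F,t)\mapsto F^t,\qquad F^t(z)=t^{-1}F(tz),\quad F^0=\Id. \]
For $F_1,\ldots,F_r\in\cS$ and $t_1,\ldots,t_r\in\C$, let $s_0=0$, $s_j=t_1+\cdots+t_j$, and
\begin{equation}\label{eq:beta}
\beta(F_1,\ldots,F_r;t_1,\ldots,t_r)=\theta_r\circ\cdots\circ\theta_1,\qquad \theta_j=F_j^{s_j}\circ(F_j^{s_{j-1}})^{-1}.
\end{equation}
This is our substitute for a convex combination. The map $\beta$ is continuous in the compact-open topology. On $\cS_d^r\times\C^r$ it is polynomial, with values of degree at most $d^{nr}$. An entry with $t_j=0$ can be omitted, and
\begin{equation}\label{eq:telescope}
\beta(F,\ldots,F;t_1,\ldots,t_r)=F\qquad\text{if } t_1+\cdots+t_r=1.
\end{equation}

A map is {\em almost proper} if the preimage of every compact set has compact connected components. We use Bishop's theorem that, on a Stein space $Z$ of pure dimension $r$, the almost proper maps are dense in $\cO(Z)^r$; see \cite{Bishop} and \cite[Chapter VII, Section C]{GR}. They then form a residual set. Indeed, if compact sets $C_j$ exhaust $Z$, then $g$ is almost proper if and only if each $C_j$ has a relatively compact open neighbourhood on whose boundary $|g|>j$, and for each $j$ this is an open condition.

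\begin{lemma}\label{lem:projection}
Let $X$ be a Stein manifold of pure dimension $k\geq2$, $Z\subset X$ a closed hypersurface, and $D\subset Z$ a closed discrete set. There is a holomorphic map $\pi:X\to\C^k$ such that
\begin{enumerate}
\item[\rm(i)] $\pi|Z$ is proper,
\item[\rm(ii)] $\pi$ is a local biholomorphism at each $p\in D$, and
\item[\rm(iii)] $Z\cap\pi^{-1}(\pi(p))=\{p\}$ for each $p\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction map $\cO(X)\to\cO(Z)$ is surjective and hence open, so preimages of dense sets are dense. By Baire's theorem, there is $g\in\cO(X)^{k-1}$ such that $g|Z$ is almost proper and $dg$ has rank $k-1$ at each point of $D$. The fibres of $g|Z$ are discrete, as their components are compact analytic sets. We look for $\pi$ of the form $(g,h)$.

The set $A_j=\{x\in Z:|g(x)|\leq j\}$ is locally compact with compact components, so each of its compact subsets lies in a compact relatively open subset. Choose compact relatively open sets $M_j\subset A_j$ such that $M_j\subset M_{j+1}$ and every compact subset of $Z$ lies in some $M_j$. The set $L_j=(M_{j+1}\cap A_j)\setminus M_j$ is compact and disjoint from $M_j$. The union $M_j\cup L_j$ is open and closed in $A_j$, and hence in its own $\cO(Z)$-convex hull. Applying the Oka-Weil theorem to its characteristic function shows that it equals its hull.

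Let $h_0\in\cO(Z)$, $i\geq1$, and constants $c_j$ be given. Successive approximation on the sets $M_j\cup L_j\subset M_{j+1}$ yields $h\in\cO(Z)$, as close to $h_0$ on $M_i$ as we wish, with $|h-c_j|<1$ on $L_j$ for all $j\geq i$. Taking $c_j=j+1$, we obtain $h_1\in\cO(X)$ with $|h_1|>j$ on $L_j$ for all $j$. Taking $c_j=0$, we see that the space $\mathscr B$ of functions in $\cO(X)$ that are bounded on $L=\bigcup L_j$ is dense in $\cO(X)$. It is a Fr\'echet space when $\sup_L|\cdot|$ is added to the usual seminorms.

For every $h\in h_1+\mathscr B$, the map $(g,h)$ satisfies (i), because a point of $M_{j+1}\setminus M_j$ either lies in $L_j$ or has $|g|>j$. Conditions (ii) and (iii) say that, for each $p\in D$, $dh_p$ is nonzero on the line $\ker dg_p$, and $h(x)\neq h(p)$ for all other points $x$ of $Z\cap g^{-1}(g(p))$. Thus $h$ must avoid the kernels of countably many nonzero continuous linear functionals on $\cO(X)$. By density, none of them vanishes on $\mathscr B$, so Baire's theorem provides such an $h\in h_1+\mathscr B$.
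\end{proof}

\section{Factorisation through Euclidean space}
\label{sec:poles}

\noindent
In this section we show that the poles in a factorisation of a map from a Stein manifold can be removed. The argument applies to each of the groups (\ref{eq:groups}).

Let $X$ be a Stein manifold and $f:X\to\cS$ be holomorphic. A {\em factorisation with poles} of $f$, of degree at most $e$, is a triple $(u,G,q)$ with the following properties.
\begin{itemize}
\item $u:X\to\C^N$ is holomorphic, and $q\not\equiv0$ is an entire function on $\C^N$.
\item $G=R/q$, where $R:\C^N\to\cP_e$ is holomorphic, and $G$ maps $\{q\neq0\}$ into $\cS_e$.
\item $f=G\circ u$ on the set $\{q\circ u\neq0\}$, which we call the {\em domain} of the factorisation.
\end{itemize}
We call it a {\em rational factorisation} if $R$ and $q$ are polynomials and the domain is dense in $X$.

\begin{proposition}\label{pr:factor}
Let $\dim X\leq k$, where $k\geq2$. If $f$ has a rational factorisation of degree at most $e$, then $f=\Phi\circ u$ for some holomorphic maps $u:X\to\C^N$ and $\Phi:\C^N\to\cS$ with $\deg\Phi\leq e^{n(k+1)}$.
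\end{proposition}

The first step is to move the poles off a discrete set. This is where smoothness is used.

\begin{lemma}\label{lem:move}
Let $X$ have pure dimension $k\geq2$, and let $(u,G,q)$ be a rational factorisation of $f$ of degree at most $e$. Let $D$ be a closed discrete subset of $Z=\{q\circ u=0\}$. Then $f$ has a factorisation with poles, of degree at most $e$, whose domain contains $D$.
\end{lemma}

\begin{proof}
Suppose first that $D$ meets every component of $X$. Put $a=q\circ u$. By continuity, $f$ maps into $\cS_e$ and $R\circ u=af$ on $X$. Take $\pi$ from Lemma \ref{lem:projection}. Since $\pi|Z$ is finite, the sheaf $\pi_*(\cO_X/a^2\cO_X)$ is coherent. By (ii) and (iii), the natural morphism
\[ \cO_{\C^k}\to\pi_*(\cO_X/a^2\cO_X) \]
is surjective at the points of the closed discrete set $\pi(D)$. By Cartan's Theorem B, there is an entire function $c$ that annihilates the cokernel and equals $1$ on $\pi(D)$. By Theorem B again, there is an entire map $v:\C^k\to\C^N$ with
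\[ (c\circ\pi)\,u\equiv v\circ\pi\pmod{a^2}. \]

Let $\gamma_0=v/c$ and $\alpha=q\circ\gamma_0$. They are meromorphic on $\C^k$ and holomorphic near $\pi(D)$. Near a point $p\in D$ we have $\gamma_0\circ\pi\equiv u$ modulo $a^2$, so
\[ \alpha\circ\pi\equiv a,\qquad R\circ\gamma_0\circ\pi\equiv af\pmod{a^2}. \]
As $a(p)=0$, the germ of $\alpha\circ\pi$ at $p$ is $a$ times a unit. As $\pi$ is a local biholomorphism at $p$, it follows that
\begin{equation}\label{eq:divides}
\alpha(\pi(p))=0,\quad\text{and $\alpha$ divides $R\circ\gamma_0$ near $\pi(p)$.}
\end{equation}
It also follows that the meromorphic map $\eta=(u-\gamma_0\circ\pi)/(\alpha\circ\pi)^2$ on $X$ is holomorphic near $D$. Applying Theorem B to its sheaf of denominators, write $\eta=\eta_1/\eta_2$ with $\eta_1\in\cO(X)^N$, $\eta_2\in\cO(X)$, and $\eta_2=1$ on $D$.

Define $u'=(\pi,\eta_1,\eta_2):X\to\C^k\times\C^N\times\C$ and
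\[ \gamma(w,y,s)=\gamma_0(w)+\alpha(w)^2\,y/s,\qquad G'=\frac{R\circ\gamma}{q\circ\gamma}. \]
Near $u'(p)$, $p\in D$, the map $\gamma$ is holomorphic, and
\[ q\circ\gamma\equiv\alpha,\qquad R\circ\gamma\equiv R\circ\gamma_0\pmod{\alpha^2}. \]
So $q\circ\gamma$ is $\alpha$ times a unit there. In particular it is not identically zero. Since $R$ and $q$ are polynomials, $G'$ is meromorphic on all of $\C^{k+N+1}$, and by (\ref{eq:divides}) it is holomorphic at $u'(p)$. It takes values in the closed set $\cS_e$ on a dense open set, and hence wherever it is holomorphic.

Let $q'$ be the product of $s$ with an entire function whose divisor is the sum of the polar divisors of the components of $G'$. Then $q'G'$ is entire and $q'\circ u'\neq0$ on $D$. Near $D$ we have $\gamma\circ u'=u$, so $G'\circ u'=f$ on a nonempty open subset of each component of $X$. By the identity theorem, this holds wherever $q'\circ u'\neq0$. Thus $(u',G',q')$ is the required factorisation.

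In general, apply this to the union of the components that meet $D$, and let $u'=0$ on the others. These lie outside the domain, since $q'(0)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:factor}]
Multiplying each component of $X$ by a Euclidean space, we may assume that $X$ has pure dimension $k$. The complement $Z_1$ of the domain of the given factorisation is analytic of dimension less than $k$. Apply Lemma \ref{lem:move} to a closed discrete subset of $Z_1$ that meets each irreducible component. The part $Z_2$ of $Z_1$ outside the new domain has dimension less than $k-1$. Apply the lemma, again with the original factorisation, to such a subset of $Z_2$, and so on. We obtain factorisations $(u_j,G_j,q_j)$, $j=1,\ldots,r$, with $r\leq k+1$, such that the functions $a_j=q_j\circ u_j$ have no common zero.

The polynomial map
\[ \Theta:\cS_e\times\C^2\to\cS_{e^n},\qquad\Theta(F,s,t)=F^{s+t}\circ(F^s)^{-1}, \]
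equals $\Id$ when $t=0$, so its components are $t$ times polynomials in $(F,s,t)$. Let $L\geq1$ exceed the degrees of these polynomials in $F$. Then
\[ \Phi_j(w,s,t)=\Theta\big(G_j(w),s,q_j(w)^Lt\big) \]
extends to an entire map into $\cS_{e^n}$, equal to $\Id$ where $q_j(w)=0$.

Choose $b_j\in\cO(X)$ with $\sum b_ja_j^L=1$, and put $s_j=\sum_{i\leq j}b_ia_i^L$. Then
\[ \Phi_j(u_j,s_{j-1},b_j)=f^{s_j}\circ(f^{s_{j-1}})^{-1}\quad\text{on } X. \]
Indeed, this holds by definition where $a_j\neq0$, and both sides are $\Id$ where $a_j=0$. By (\ref{eq:telescope}),
\[ f=\Phi_r(u_r,s_{r-1},b_r)\circ\cdots\circ\Phi_1(u_1,s_0,b_1). \]
Take $\Phi=\Phi_r\circ\cdots\circ\Phi_1$, with separate variables for each factor.
\end{proof}

\section{Existence of rational factorisations}
\label{sec:rational}

\noindent
We now prove Theorem \ref{th:factor} and the corresponding part of Theorem \ref{th:stable}. The following lemma reduces the task to a question about automorphisms over fields.

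\begin{lemma}\label{lem:strata}
Let $\phi:V\to\cS_d$ be a morphism from an affine variety. Suppose that for each irreducible closed $W\subset V$ there are rational maps $r:W\dashrightarrow\C^M$ and $G:\C^M\dashrightarrow\cS_{d'}$, for some $M$ and $d'$, such that for general $w\in W$, $G$ is regular at $r(w)$ and $\phi(w)=G(r(w))$. Then there is $e$ such that, for every holomorphic map $g$ from a Stein manifold to $V$, the map $\phi\circ g$ has a rational factorisation of degree at most $e$.
\end{lemma}

\begin{proof}
By Noetherian induction, $V$ is a finite disjoint union of locally closed sets $W_1,\ldots,W_\nu$ such that $\phi=G_i\circ r_i$ on $W_i$. Here $r_i=b_i/c_i$, with $b_i,c_i$ regular on $V$ and $c_i\neq0$ on $W_i$, and $G_i$ is regular on $r_i(W_i)$. Replace $G_i$ by $(b,c,t)\mapsto G_i(b/c)^t$ and $r_i$ by $(b_i,c_i,1)$. Now $r_i$ is regular on $V$, and $G_i$ has a denominator $q_i$ that does not vanish on $r_i(W_i)$. Also, there is a point $o_i$ with $q_i(o_i)\neq0$ and $G_i(o_i)=\Id$.

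Let $G=G_1\circ\cdots\circ G_\nu$, with separate variables for each factor, and $q=q_1\cdots q_\nu$. For each component $Y$ of the source, there is an $i$ such that $g$ maps a dense open subset of $Y$ into $W_i$. On $Y$, let $u_i=r_i\circ g$ and $u_j=o_j$ for $j\neq i$. With $u=(u_1,\ldots,u_\nu)$, the triple $(u,G,q)$ is a rational factorisation, and $G$ does not depend on $g$.
\end{proof}

An automorphism over a commutative ring is {\em elementary} if it adds to one coordinate a polynomial in the others. Suppose that $\cS$ is the Schwarz subgroup of $\Autaone\C^n$. The hypothesis of Lemma \ref{lem:strata} then holds for $W$ if $\phi|W$, viewed as an automorphism over the field $\C(W)$, is a product of elementary automorphisms. Namely, treating the coefficients of the factors as independent variables gives a polynomial map $\Psi:\C^M\to\Autaone\C^n$, and we take $G=(D_0\Psi)^{-1}(\Psi-\Psi(0))$, where $D_0$ and evaluation at $0$ refer to the variable $z\in\C^n$.

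\begin{proof}[Proof of Theorem \ref{th:factor}]
By the Jung-van der Kulk theorem \cite{Jung,vdK}, the automorphism group of the plane over a field is generated by elementary and diagonal maps. Diagonal maps normalise the group generated by the elementary ones, and those of determinant $1$ belong to it. So every automorphism with Jacobian $1$ is a product of elementary ones. Apply Lemma \ref{lem:strata} to the identity map of $\cS_d$, and then Proposition \ref{pr:factor}.
\end{proof}

\begin{proof}[Proof of the factorisation part of Theorem \ref{th:stable}]
Let $n\geq3$, and let $f:X\to\cS_d$ be holomorphic. We first treat $\Auta\C^n$ and $\Autaone\C^n$. For $\phi\in\cP_d$, $\psi\in\cP_{d^{n-1}}$, and $\epsilon\in\C^*$, define a self-map of $\C^{2n}$ by
\begin{equation}\label{eq:T}
T(z,w)=\Big(\phi(z)+\epsilon w,\ \frac{\psi(\phi(z)+\epsilon w)-z}{\epsilon}\Big).
\end{equation}
It is an automorphism, since it is obtained by applying in turn the maps
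\[ (z,w+\phi(z)/\epsilon),\qquad(z-\psi(\epsilon w),w),\qquad(\epsilon w,-z/\epsilon). \]
Following it by $(z-\epsilon w,w)$, we get an element $G(\phi,\psi,\epsilon)$ of the Schwarz subgroup in dimension $2n$. The map $G$ is rational, with poles only along $\epsilon=0$.

The map $\tilde f(x,\epsilon)=G(f(x),f(x)^{-1},\epsilon)$ extends holomorphically to $X\times\C$, and its definition is a rational factorisation. So $\tilde f$ factors through a Euclidean space by Proposition \ref{pr:factor}. If $F=f(x)$, then $\tilde f(x,0)$ is the map $(z,w)\mapsto(F(z),(D_zF)^{-1}w)$. Hence
\[ f(x)\times\Id_n=\tilde f(x,0)\circ J(f(x)),\qquad J(F)(z,w)=(z,D_zF\,w). \]
Suslin's theorem \cite{Suslin} states that $SL_n(\F[z_1,\ldots,z_n])$ is generated by elementary matrices for every field $\F$ when $n\geq3$. So Lemma \ref{lem:strata} applies to the morphism $J$ on $\cS_d$, and $J\circ f$ also factors through a Euclidean space. Therefore so does $f\times\Id_n$. All degrees are bounded in terms of $n$, $d$, and $\dim X$.

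For $\Autasp\C^n$ we use restriction of scalars. Let $W\subset\cS_d$ be irreducible and closed, and let $F$ be its generic point, a symplectic automorphism over $\F=\C(W)$. Choose a transcendence basis $s=(s_1,\ldots,s_\nu)$ of $\F$, and let $\F_0=\C(s)$ and $\mu=[\F:\F_0]$. The form $\operatorname{Tr}_{\F/\F_0}\circ\,\omega$ is symplectic on the $\F_0$-vector space $\F^n$, which we identify with the standard $\F_0^{n\mu}$ by choosing a symplectic basis. Let $e_1,\ldots,e_\mu$ be a basis of $\F$ over $\F_0$, and put $h=\sum h_ie_i$ with indeterminates $h_i$. Then the dilation $F^h$ becomes a symplectic automorphism in $n\mu$ variables over $\F_0[h_1,\ldots,h_\mu]$. This defines a rational map $H(s,h)$ from $\C^\nu\times\C^\mu$ to the Schwarz subgroup of $\Autasp\C^{n\mu}$, with denominators depending on $s$ only.

Now extend scalars to $\F$. We have $\F\otimes_{\F_0}\F=\F\times\F'$, where the first projection is multiplication and $\F'$ is a product of fields, possibly empty. Choose $h_1,\ldots,h_\mu\in\F$ so that $h$ is the idempotent $(1,0)$. The symplectic space $\F^{n\mu}$ is the orthogonal sum of the standard $\F^n$ and $(\F')^n$, and $H(s,h)$ acts as $F^1=F$ on the first summand and as $F^0=\Id$ on the second. Hence
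\[ F\times\Id_{n\mu-n}=A\circ H(s,h)\circ A^{-1}\qquad\text{for some } A\in Sp_{n\mu}(\F). \]
The matrix $A$ is a product of transvections $z\mapsto z+c\,\omega(z,v)v$. Treating their parameters $c$ and $v$ as further variables, we obtain the rational maps required in Lemma \ref{lem:strata}. The proof of that lemma uses only finitely many $W$, so a single $l=l(n,d)$ serves for all of them. Proposition \ref{pr:factor} finishes the proof.
\end{proof}

\section{The Oka principle with approximation and interpolation}
\label{sec:OP}

\noindent
In this section we prove Theorem \ref{th:OP} and the rest of Theorem \ref{th:stable}. When $n>2$, all given maps are understood to be multiplied by $\Id_l$, with $l$ as in Section \ref{sec:rational}, and $\cG$ and $\cS$ refer to dimension $n+l$. Approximation refers to a metric that defines the compact-open topology on $\cG$. We first consider a single map into the Schwarz subgroup.

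\begin{lemma}\label{lem:basic}
Let $X$, $X_0$, $K$, $U$ be as in case {\rm(a)} or {\rm(b)} of Theorem \ref{th:OP}. Let $g:U\cup X_0\to\cS_d$ be holomorphic on $U$ and on $X_0$. Then $g$ can be uniformly approximated on $K$ by holomorphic maps $X\to\cS$ of bounded degree that agree with $g$ on $X_0$. In case {\rm(b)}, their degrees are bounded in terms of $n$, $d$, and $\dim X$.
\end{lemma}

\begin{proof}
(b) The set $K\cup X_0$ has a Stein neighbourhood $U'\subset U$ \cite[Theorem 3.2.1]{F:book}. By Section \ref{sec:rational}, $g=\Phi\circ u$ on $U'$. By the Cartan-Oka-Weil theorem, $u$ can be approximated on $K$ by holomorphic maps $\tilde u:X\to\C^N$ that equal $u$ on $X_0$. The maps $\Phi\circ\tilde u$ have the required properties.

(a) Factor $g|X_0$ as $\Phi\circ u$ and extend $u$ holomorphically to $X$. Multiplying $g$ by the inverse of the resulting map $X\to\cS$, we may assume that $g=\Id$ on $X_0$. The rest is the Anders\'en-Lempert argument of \cite[Sections 3 and 6]{FL}, as follows.

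The vector field $V_{t,x}=(\partial_tg(x)^t)\circ(g(x)^t)^{-1}$ is polynomial in $(t,z)$ of bounded degree and holomorphic in $x\in U$. It vanishes to second order at $z=0$, and identically when $x\in X_0$. It has divergence zero, and in the symplectic case it is Hamiltonian. The homogeneous fields of degree $j$ with divergence zero are spanned by the fields $\lambda(z)^jv$, where $\lambda$ is linear and $\lambda(v)=0$ \cite{A}. The Hamiltonian ones are spanned by the fields $\omega(z,v)^jv$, since powers of linear forms span the homogeneous polynomials. Choosing bases, we obtain a finite sum
\[ V_{t,x}=\sum_jb_j(t,x)W_j, \]
where the flow of each $W_j$ is a polynomial map $\C\to\cS$, and the $b_j$ are holomorphic and vanish for $x\in X_0\cap U$.

By the convergence of Euler's method \cite[Section 4.8]{F:book}, the time-ordered composition of the maps $\exp(N^{-1}b_j(i/N,x)W_j)$, over $i=0,\ldots,N-1$ and all $j$, tends to $g(x)$ uniformly on $K$ as $N\to\infty$. Fix a large $N$, and approximate each $b_j(i/N,\cdot)$ on $K$ by a function in $\cO(X)$ that vanishes on $X_0$.
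\end{proof}

\begin{proof}[Proof of Theorem \ref{th:OP} and conclusion of the proof of Theorem \ref{th:stable}]
Write $f=\alpha\circ g$, with $\alpha$ affine and $g$ taking values in $\cS$. Both factors are admissible. The affine elements of $\cG$ form a complex Lie group, so the Oka principle holds for $\alpha$ by the parametric Oka-Grauert principle with approximation and interpolation \cite[Theorem 5.4.4]{F:book}. We may therefore assume that $f$ maps into $\cS$.

It suffices to find a continuous map $h:P\times X\to\cS$ of bounded degree that is holomorphic in $x$, equals $f$ on $(P_0\times X)\cup(P\times X_0)$, and is close to $f$ on $P\times K$. The homotopy is then $f_t=\beta(f,h;1-t,t)$, with $\beta$ as in (\ref{eq:beta}).

Fix a small $\delta>0$. Choose a locally finite partition of unity $\chi_1,\chi_2,\ldots$ on $P\setminus P_0$, with at most $m+1$ functions nonzero at any point, whose supports $Q_i$ are nonempty, compact, and of diameter at most $\min\{\delta,\dist(Q_i,P_0)\}$. If $\dist(Q_i,P_0)<\delta$, let $p_i$ be a point of $P_0$ nearest to $Q_i$, and let $h_i=f(p_i,\cdot)$. In this case
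\begin{equation}\label{eq:near}
|p-p_i|\leq2\min\{\delta,\dist(p,P_0)\},\qquad p\in Q_i.
\end{equation}
Only finitely many indices remain. For each of them, choose $p_i\in Q_i$, and let $h_i:X\to\cS$ be a close approximation to $f(p_i,\cdot)$ given by Lemma \ref{lem:basic}. Define $h=f$ on $P_0\times X$, and
\[ h(p,x)=\beta\big(h_1(x),h_2(x),\ldots;\chi_1(p),\chi_2(p),\ldots\big),\qquad p\notin P_0, \]
omitting the entries with $\chi_i(p)=0$.

Each $h(p,\cdot)$ is holomorphic. All the $h_i$ have the same restriction to $X_0$, so $h=f$ on $P\times X_0$ by (\ref{eq:telescope}). At most $m+1$ entries occur at any point. Hence (\ref{eq:telescope}), (\ref{eq:near}), and the continuity of $\beta$ show that $h$ is continuous along $P_0\times X$; elsewhere this is clear. On $P\times K$, every entry that occurs is uniformly close to $f(p,x)$ if $\delta$ is small and the approximations are good. Since $f(P\times K)$ is compact, $h$ is then close to $f$ there.

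Finally, the degree of $h$, and hence that of the homotopy, is bounded in terms of $m$, the number of variables, $\deg f$, and $\sup_i\deg h_i<\infty$. In case (b), Lemma \ref{lem:basic} bounds the last quantity independently of the accuracy.
\end{proof}

\section{Singular subvarieties}
\label{sec:singular}

\noindent
It remains to prove Theorems \ref{th:cusp} and \ref{th:K}. We recall some notation from \cite{Milnor}. For a commutative ring $\Lambda$, let $E(\Lambda)$ be the subgroup of the stable linear group $GL(\Lambda)$ generated by the elementary matrices $e_{ij}(a)$, so that $K_1(\Lambda)=GL(\Lambda)/E(\Lambda)$. The Steinberg group $St(\Lambda)$ has generators $x_{ij}(a)$, and $K_2(\Lambda)$ is the kernel of the map $St(\Lambda)\to E(\Lambda)$, $x_{ij}(a)\mapsto e_{ij}(a)$. If $\Lambda$ is regular and Noetherian, then the natural maps
\begin{equation}\label{eq:homotopy}
K_i(\Lambda)\to K_i(\Lambda[x,y]),\qquad i=1,2,
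\end{equation}
are isomorphisms \cite[Section 6]{Quillen73}.

\begin{proof}[Proof of Theorem \ref{th:cusp}]
Let $\tau(x,y)=(x,y+x^2)$ and $\sigma_t(x,y)=(x+ty,y)$. Then $\tau^{-1}\sigma_t\tau$ is the flow of the Hamiltonian field $(H_y,-H_x)$ of
\[ H=\tfrac12(y+x^2)^2=\tfrac12y^2+\tfrac16(y+x)^3+\tfrac16(y-x)^3-\tfrac13y^3+\tfrac12x^4. \]
Let $\rho_{j,t}$, $j=1,\ldots,5$, be the flow at time $-t$ of the Hamiltonian field of the $j$-th summand. Each is a polynomial shear. The map
\[ F_t=\tau^{-1}\circ\sigma_t\circ\tau\circ\rho_{1,t}\circ\cdots\circ\rho_{5,t} \]
lies in the Schwarz subgroup, is polynomial in $t$, and equals $\Id+O(t^2)$. Its coefficients thus lie in $\C[t^2,t^3]$, so $f(t^2,t^3)=F_t$ defines a polynomial map on the curve. The function $t$ is continuous on the curve. Extending it continuously to $\C^2$ extends $f$ with bounded degree.

Suppose that $f\times\Id_{n-2}$ extends holomorphically to a ball about the origin. The extension has bounded degree. Its Jacobian matrix, with the last $n-2$ variables set to zero, is an invertible matrix $A(x,y)$ over $\cO_{\C^2,0}[x,y]$. By (\ref{eq:homotopy}), $A(x,y)A(0,0)^{-1}$ is stably a product of elementary matrices. On the curve, $A(0,0)=I$. So, with $\Lambda=\C\{t\}[x,y]$, the matrix $DF_t$ is the image of a word $w\in St(\Lambda)$ in generators $x_{ij}(a)$ with
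\begin{equation}\label{eq:nodt}
\partial a/\partial t=0\quad\text{at } t=0.
\end{equation}

We show that this is impossible. For $g,h\in GL(\Lambda)$, consider the holomorphic $2$-form
\[ c(g,h)=\tr(g^{-1}dg\wedge dh\,h^{-1}) \]
in the variables $t,x,y$. The Leibniz rule gives the well-known identity $c(g,h)+c(gh,k)=c(h,k)+c(g,hk)$. Hence the formula
\[ (g,\xi)(h,\zeta)=(gh,\xi+\zeta+c(g,h)) \]
defines a central extension of $GL(\Lambda)$ by the additive group of $2$-forms. The cocycle $c$ vanishes on the upper unitriangular group and on its conjugates by permutation matrices. Each Steinberg relation takes place in one of these subgroups, so $x_{ij}(a)\mapsto(e_{ij}(a),0)$ defines a homomorphism on $St(\Lambda)$. Denote its second component by $b$.

By (\ref{eq:homotopy}), every $\kappa\in K_2(\Lambda)$ is represented by a word with entries in $\C\{t\}$. Then $b(\kappa)$ is a $2$-form in $t$ alone, so it is zero. Therefore $b(w)$ depends only on the image of $w$ in $GL(\Lambda)$. By (\ref{eq:nodt}), $b(w)$ has no $dt\wedge dx$ term at $t=0$.

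On the other hand, the chain rule gives $DF_t=M_1\cdots M_8$, where
\[ M_1=e_{21}(-2\xi_1),\quad M_2=e_{12}(t),\quad M_3=e_{21}(2\xi_3),\qquad\xi_1,\xi_3=x+O(t), \]
and $M_4,\ldots,M_8=I+O(t)$ are conjugates of elementary matrices by elements of $SL_2(\C)$. Since $c$ vanishes when either argument is constant, each $(M_j,0)$ lies in the image of $St(\Lambda)$. Hence
\[ b(w)=\sum_{j=2}^8c(M_1\cdots M_{j-1},M_j). \]
We evaluate this at $t=0$. For $j\geq4$, both arguments are $I+O(t)$, so their differentials are multiples of $dt$ and the term vanishes. With $E_{ij}$ denoting the matrix units, the other two terms are
\begin{align*}
c(M_1,M_2)&=\tr(-2E_{21}\,d\xi_1\wedge E_{12}\,dt)=2\,dt\wedge dx,\\
c(M_1M_2,M_3)&=\tr\big((-2E_{21}\,d\xi_1+E_{12}\,dt)\wedge2E_{21}\,d\xi_3\big)=2\,dt\wedge dx.
\end{align*}
So $b(w)=4\,dt\wedge dx$ at $t=0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:K}]
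Let $R=\cO(X)$ and $\bar R=\cO(X_0)$. The map $R\to\bar R$ is surjective. By Section \ref{sec:prelim}, holomorphic maps of bounded degree from $X$ or $X_0$ to $\Auta\C^n$ are the same as polynomial automorphisms over $R$ or $\bar R$. If $F(z,w)$ lifts $f\times\Id_l$ to $R$, then $DF(z,0)$ lifts $Df\oplus I_l$. So (i) implies (ii).

For the converse, we identify each automorphism with its products with identity maps. Let $\mathscr E$ be the group generated by the elementary automorphisms over $\bar R$ in any number of variables. Its elements lift to $R$, and it contains $(z,w)\mapsto(z,A(z)w)$ whenever $A\in E(\bar R[z])$.

By (ii), there is $A\in GL(R[z])$ whose image $\bar A$ represents the inverse of the class of $Df$. The map $(z,\bar A(z)w)$ lifts to $R$, so we may replace $f$ by $(f(z),\bar A(z)w)$. The Jacobian matrix of this map is block triangular with diagonal blocks $Df$ and $\bar A$. Renaming the variables, we may thus assume that $Df\in E(\bar R[z])$.

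Lift $f$ and $f^{-1}$ to polynomial maps $\phi_0$ and $\psi_0$ over $R$. Let $\epsilon_1,\ldots,\epsilon_r$ be the coefficients of $\phi_0\circ\psi_0-\Id$ and $\psi_0\circ\phi_0-\Id$, and let $R_j=R/(\epsilon_{j+1},\ldots,\epsilon_r)$. We have surjections $R=R_r\to\cdots\to R_0\to\bar R$, and $\phi_0$ is an automorphism over $R_0$. We show by induction that $f$ lifts to an automorphism over each $R_j$.

Suppose that $F$ is a lift over $R_{j-1}=R_j/(\epsilon)$, where $\epsilon=\epsilon_j$, and let $z$ denote all its variables. Lift $F$ and $F^{-1}$ to polynomial maps $\phi$ and $\psi$ over $R_j$, and write $\psi(\phi(z))=z+\epsilon c(z)$. Imitating (\ref{eq:T}), define $T(z,w)=(z',w')$ by
\[ z'=\phi(z)+\epsilon w,\qquad w'=c(z)+\sum_{|\nu|\geq1}\epsilon^{|\nu|-1}\,\frac{(\partial^\nu\psi)(\phi(z))}{\nu!}\,w^\nu. \]
Modulo $\epsilon$, this is the automorphism $(F(z),c(z)+(D_zF)^{-1}w)$. Its image over $\bar R$ is $f$ composed with an element of $\mathscr E$. So it suffices to show that $T$ is an automorphism over $R_j$.

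Let $\mathscr A=R_j[z,w]$ and $\mathscr A'=R_j[z',w']\subset\mathscr A$. By Taylor's formula, $z=\psi(z')-\epsilon w'$ has components in $\mathscr A'$. Since $\phi\circ\psi\equiv\Id$ modulo $\epsilon$,
\[ \epsilon w=z'-\phi(\psi(z')-\epsilon w')=\epsilon w'' \]
for some $w''$ with components in $\mathscr A'$. Hence $\epsilon g(z,w)=\epsilon g(z,w'')\in\mathscr A'$ for every $g\in\mathscr A$. As $T$ is invertible modulo $\epsilon$, we conclude that $\mathscr A=\mathscr A'+\epsilon\mathscr A=\mathscr A'$. A surjective endomorphism of a polynomial algebra in finitely many variables is bijective, so $T$ is an automorphism.
\end{proof}

\end{document}
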